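\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\xn{X^{[n]}}

\begin{document}
\title[Chern numbers of generalized Kummer varieties]
{Chern numbers of generalized Kummer varieties are not log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern numbers of Hilbert schemes of points on a $K3$ surface and of
generalized Kummer varieties are expected to be positive, like those of an
ample vector bundle. We compute the numbers $c_2^jc_{2m-2j}$, $j\le 2$, for
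both series in every dimension $2m$, and test on them the
Khovanskii--Teissier inequality that a nef bundle satisfies. It holds for
the Hilbert schemes in all large dimensions. For generalized Kummer
varieties it fails in a set of dimensions of positive lower density, and by
an unbounded factor. The proof combines localization on $\CC^2$ with
interpolation in the parameter of the Nekrasov--Okounkov formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xn$ be the Hilbert scheme of $n$ points on a smooth projective surface
$X$. For an abelian surface $A$, the fiber $K_n$ of the summation map
$A^{[n]}\to A$ is the generalized Kummer variety of dimension $2n-2$. If $Y$
is a compact complex manifold of dimension $2m\ge4$ with $c_1(Y)=0$ in
rational cohomology, we put
\[
a_j(Y)=\int_Y c_2(Y)^j\,c_{2m-2j}(Y),\qquad
\rho(Y)=\frac{a_0(Y)\,a_2(Y)}{a_1(Y)^2},
\]
the latter when $a_1(Y)\neq0$. This paper determines $a_0$, $a_1$ and $a_2$
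for $K_n$, and for $\xn$ when $K_X$ is numerically trivial, and compares
$\rho$ with $1$.

\smallskip
There are two reasons to look at these numbers. The first is the study of
the ring $H^*(\xn)$. Ruan conjectured that, after a quantum correction, it
is the Chen--Ruan ring of the symmetric product. J.~Li and W.-P.~Li
\cite{L-L} found the correction to the first Chern class operator, and
W.-P.~Li and Qin \cite{L-Q} proved the conjecture (see also \cite{Nes}).
When $K_X$ is trivial there is no correction, and the ring is the one found
by Lehn and Sorger \cite{L-S}. These theorems do not settle the sign of a
product of Chern classes of the tangent bundle. The computations of
Ellingsrud--G\"ottsche--Lehn \cite{EGL} and Nieper-Wi{\ss}kirchen \cite{NW}
suggest that all the Chern numbers $c_{2k_1}\cdots c_{2k_r}$ of $K3^{[n]}$
and of $K_n$ are positive. The question is discussed further in \cite{OSV}
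and \cite{B-S}.

\smallskip
The second reason is the usual source of such positivity. The Chern numbers
of a nef vector bundle $E$ on a projective manifold of dimension $m$ are
non-negative, and by Ross and Toma \cite{R-T1,R-T2} the sequence
$\int c_1(E)^jc_{m-j}(E)$ is log-concave. A holomorphic symplectic manifold
of dimension $2m$ has only the $m$ rational Chern classes
$c_2,\ldots,c_{2m}$. One may hope that they behave like
$c_1(E),\ldots,c_m(E)$, which would force $\rho\le 1$. Small cases support
this hope: for $K_3$, $K_4$ and $K_5$ the ratio $\rho$ is about $0.14$,
$0.29$ and $0.22$.

\smallskip
We show that the hope is false. Write $\sigma_k=\sigma_k(n)$ for the sum of
the $k$-th powers of the divisors of $n$, and $\sigma=\sigma_1$.

\begin{theorem}\label{main}
Let $n\ge3$.
\begin{enumerate}
\item If $n$ is a multiple of
$21621600=2^5\cdot3^3\cdot5^2\cdot7\cdot11\cdot13$, then $\rho(K_n)>1$.
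If $n\ge 5000$ has at most five distinct prime divisors, then
$\rho(K_n)<1$.
\item As $n\to\infty$, with $\gamma$ Euler's constant,
\[
\rho(K_n)\sim\frac{23}{80}\,\frac{\sigma\,\sigma_5}{\sigma_3^2},\qquad
\limsup_{n\to\infty}\frac{\rho(K_n)}{\log\log n}
=\frac{23\,e^\gamma\,\zeta(5)}{80\,\zeta(3)^2}.
\]
\item If $X$ is a $K3$ surface, then
\[
\rho(\xn)=1-\frac{6}{5\pi\sqrt n}+O\Big(\frac1n\Big).
\]
\end{enumerate}
\end{theorem}

Consequently, no proof of positivity for all generalized Kummer varieties
can work by realizing their Chern numbers on nef bundles, or by showing that
their generating polynomials are stable (Corollary \ref{nogo}). This falls
short of the positivity problem itself, which we neither prove nor disprove.

\smallskip
Theorem \ref{main} follows from the closed formulas of Theorem
\ref{formulas}. We obtain them by the plan used in \cite{L-L}: first prove a
universal shape for the answer, then fix the unknown coefficients on special
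cases. Localization identifies our Chern numbers with coefficients of the
cumulants of $\sum h^2$, where $h$ runs over the hook lengths of a partition
weighted by $\prod(1+M/h^2)$. The second cumulant has degree at most three
in $M$. We compute it at $M=0,-1,-4,-9$, where the sum runs over all
partitions, the empty partition, the $2$-cores and the $3$-cores
respectively.

\smallskip
The closest earlier work is the following. The value $a_0(K_n)=n^3\sigma$ is
due to G\"ottsche and Soergel \cite{G-S}, and the passage from Hilbert
schemes to Kummer varieties is that of \cite{NW}. Series of the kind
considered here are known to be quasimodular, by Carlsson \cite{Car} for
$\CC^2$ and by Wang and Zhou \cite{W-Z} for surfaces with numerically
trivial canonical class. The second half of Theorem \ref{formulas} is an
explicit case of their results. Moments of hook lengths were studied by
Chen, M\"oller and Zagier \cite{CMZ}. We also recall, without precise
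references, that log-concavity of hyperk\"ahler Chern numbers has been
suggested by Ping Li, and that Starr used integers with large $\sigma(n)/n$
to disprove log-concavity of the D'Arcais polynomials. We claim neither the
question nor that mechanism as new.

\smallskip
Section two collects the facts we quote. In Section three we reduce genera
of $\xn$ and $K_n$ to the affine plane. In Section four we express the
numbers $a_j$ through cumulants of bounded degree, and in Section five we
compute the first two cumulants. Section six contains the closed formulas,
the proof of Theorem \ref{main} and its application.

\section{Preliminaries on Hilbert schemes}

\subsection{Genera of Hilbert schemes and Kummer varieties}

Let $R$ be a $\QQ$-algebra and let $f\in R[[x]]$ satisfy $f(0)=1$. For a
compact complex manifold $Y$ with Chern roots $x_i$, set
\[
\phi_t(Y)=\int_Y e^{tc_1(Y)}\prod_i f(x_i),\qquad \phi=\phi_0.
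\]
For a smooth projective surface $X$, set
\[
L_t(X)=\log\sum_{n\ge0}\phi_t(\xn)\,q^n .
\]
By \cite{EGL}, $L_t(X)$ is a linear combination of $c_1(X)^2$ and $c_2(X)$
whose coefficients are power series independent of $X$. Put $D=q\,d/dq$. The
main theorem of \cite{NW} states that, if $c_1(X)^2\ne0$, then
\begin{equation}\label{NW}
\sum_{n\ge1}\phi(K_n)\,q^n
=\frac{1}{c_1(X)^2}\,D^2\big(L_1(X)+L_{-1}(X)-2L_0(X)\big).
\end{equation}

Let $\TT=(\CC^*)^2$ act on $\CC^2$ with tangent weights $t_1,t_2$. The fixed
points of $(\CC^2)^{[n]}$ correspond to the partitions $\lam$ of $n$. Each
box of $\lam$, with arm $a$ and leg $l$, contributes the two tangent weights
\begin{equation}\label{weights}
(a+1)t_1-lt_2,\qquad -at_1+(l+1)t_2
\end{equation}
(see \cite{Na}). Their sum is $t_1+t_2$. When $t_2=-t_1$ they become
$\pm ht_1$, where $h=a+l+1$ is the hook length.

\subsection{Sums over partitions}

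The Nekrasov--Okounkov formula \cite{N-O} is
\begin{equation}\label{NO}
\sum_\lam q^{|\lam|}\prod_{\square\in\lam}\Big(1+\frac{M}{h^2}\Big)
=\prod_{k\ge1}(1-q^k)^{-M-1}.
\end{equation}

For a partition $\lam$, the series
$e_\lam(z)=\sum_{i\ge1}e^{(\lam_i-i+1/2)z}$ continues to a meromorphic
function of $z$. We write $e_\lam(z)=\sum_{k\ge0}Q_k(\lam)z^{k-1}$, so that
$Q_0=1$, $Q_1=0$ and $Q_2=|\lam|-1/24$. Give $Q_k$ the weight $k$. The
Bloch--Okounkov theorem \cite{B-O} says that, for a homogeneous polynomial
$F$ of weight $w$ in the $Q_k$, the average
$\sum F(\lam)q^{|\lam|}/\sum q^{|\lam|}$ is a quasimodular form of weight
$w$ for $SL_2(\mathbb Z)$.

We are interested in the function
\[
T(\lam)=\sum_{\square\in\lam}h^2 .
\]
By \cite[Theorem 13.5]{CMZ},
\begin{equation}\label{TQ}
T+\tfrac1{240}=Q_2^2+2Q_4 .
\end{equation}

We write $[u]=\sum_{n\ge1}u(n)q^n$ for an arithmetic function $u$, and put
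$S=[\sigma]$. Ramanujan's differential equations for the Eisenstein series
\cite{Ram} give the classical identities
\begin{equation}\label{conv}
\begin{gathered}
12\,S^2=[5\sigma_3+(1-6n)\sigma],\qquad
12\,(DS)^2=[n^2\sigma_3-n^3\sigma],\\
192\,S^3=[7\sigma_5+(10-30n)\sigma_3+(1-12n+24n^2)\sigma].
\end{gathered}
\end{equation}

\section{The reduction to the affine plane}

Define, by localization,
\[
Z(t_1,t_2;q)=\sum_{n\ge0}q^n\int_{(\CC^2)^{[n]}}\prod_i f(x_i)
=\sum_\lam q^{|\lam|}\prod_w\frac{f(w)}{w},
\]
where $w$ runs over the weights (\ref{weights}) of $\lam$. The next lemma is
a form of equivariant universality (compare \cite{W-Z}). We include a direct
proof.

\begin{lemma}\label{pole}
The series $H=t_1t_2\log Z$ belongs to $R[[t_1,t_2,q]]$.
\end{lemma}

\begin{proof}
Push the integrand forward to the symmetric product $\CC^{2n}/S_n$. The
rational equivariant Borel--Moore homology of this space is generated by its
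fundamental class, whose integral is $1/(n!\,t_1^nt_2^n)$. Hence the
coefficient $F_n(t_1,t_2)$ of $q^n$ in $\log Z$ lies in
$(t_1t_2)^{-n}R[[t_1,t_2]]$. It is symmetric in $t_1$ and $t_2$, so it is
enough to show that its pole along $t_1=0$ is at most simple.

For $k=0,1$, let $U_k$ be the total space of a line bundle on $\PP^1$, with
a $\TT$-action whose two fixed points have weights $(t_1,t_2)$ and
$(-t_1,t_2+kt_1)$. The subtorus that scales the fibers has compact fixed
locus in $U_k^{[n]}$. Therefore the denominators of equivariant integrals
over $U_k^{[n]}$ are products of linear forms $at_1+bt_2$ with $b\ne0$. The
generating series of $U_k$ is the product of those of its two charts. Taking
logarithms, we find that
\[
F_n(t_1,t_2)+F_n(-t_1,t_2+kt_1)
\]
has no pole along $t_1=0$.

Expand $F_n$ as a Laurent series in $t_1$ over $R((t_2))$, and suppose that
its leading term is $\ell(t_2)t_1^{-r}$ with $r\ge2$. Subtracting the case
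$k=0$ from the case $k=1$, we see that
\[
F_n(-t_1,t_2+t_1)-F_n(-t_1,t_2)
=(-1)^r\ell'(t_2)\,t_1^{1-r}+O(t_1^{2-r})
\]
has no pole. Thus $\ell'=0$. Now replace $f$ by $e^xf$. By (\ref{weights})
this multiplies $F_n$ by $e^{n(t_1+t_2)}$, so the same argument gives
$(e^{nt_2}\ell)'=0$. Hence $\ell=0$, a contradiction.
\end{proof}

By symmetry we can write, up to terms of degree at least three in $t_1,t_2$,
\[
H=H_0+(t_1+t_2)H_1+(t_1+t_2)^2H_{11}+t_1t_2H_2+\cdots,
\]
with coefficients in $R[[q]]$.

\begin{proposition}\label{red}
We have $\sum_{n\ge1}\phi(K_n)q^n=D^4H_0$. If $K_X$ is numerically trivial,
then $\sum_{n\ge0}\phi(\xn)q^n=\exp\big(c_2(X)H_2\big)$.
\end{proposition}

\begin{proof}
Replacing $f$ by $e^{tx}f$ replaces $q$ by $qe^{t(t_1+t_2)}$ in $Z$. Let $X$
be a projective toric surface. Then $L_t(X)$ is the non-equivariant limit of
the sum of $H(t_1,t_2;qe^{t(t_1+t_2)})/t_1t_2$ over the fixed points of $X$,
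evaluated at their tangent weights. By Lemma \ref{pole} and the localization
formula on $X$,
\[
L_t(X)=c_2(X)H_2+c_1(X)^2\Big(H_{11}+t\,DH_1+\frac{t^2}2D^2H_0\Big).
\]
The Chern numbers of $\PP^2$ and $\PP^1\times\PP^1$ are linearly
independent, so by \cite{EGL} this formula holds for every $X$. The second
assertion follows at once, and the first follows from (\ref{NW}).
\end{proof}

\section{Universality of the hook cumulants}

Define $\kappa_j(M)\in\QQ[M][[q]]$ by
\begin{equation}\label{cum}
\sum_{j\ge0}\kappa_j(M)\frac{v^j}{j!}
=\log\sum_\lam q^{|\lam|}e^{vT(\lam)}
\prod_{\square\in\lam}\Big(1+\frac M{h^2}\Big).
\end{equation}
Thus $\kappa_1$ and $\kappa_2$ are the mean and the variance of $T$ for the
weights in (\ref{NO}). Let $\kappa_{j,i}\in\QQ[[q]]$ be the coefficient of
$M^i$ in $\kappa_j$. Below, $a_j(Y)$ is defined in every even dimension $2m$
by the formula of the introduction, and is zero for $j>m$.

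\begin{proposition}\label{univ}
The series $\kappa_j$ is a polynomial in $M$ of degree at most $j+1$, and it
is divisible by $M+1$. Moreover
\begin{equation}\label{uK}
\sum_{n\ge1}a_j(K_n)\,q^n=D^4\kappa_{j,j+1},
\end{equation}
and for $K_X$ numerically trivial
\begin{equation}\label{uH}
\sum_{n,j\ge0}a_j(\xn)\,q^n\frac{s^j}{j!}
=\exp\Big(c_2(X)\sum_{j\ge0}\kappa_{j,j}\frac{s^j}{j!}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take $R=\QQ[s]$ and $f(x)=(1+x)e^{-sx^2/2}$. If $c_1(Y)=0$, then
$\prod f(x_i)=c(Y)e^{sc_2(Y)}$, and so $\phi(Y)=\sum a_j(Y)s^j/j!$.

Specialize to $t_2=-t_1$ and put $u=t_1t_2$. A box of hook length $h$
contributes to $Z$ the factor
\[
\frac{f(ht_1)f(-ht_1)}{-h^2t_1^2}=\Big(1+\frac1{uh^2}\Big)e^{suh^2}.
\]
By (\ref{cum}) and Lemma \ref{pole},
\[
\sum_{j\ge0}u^j\kappa_j(1/u)\frac{s^j}{j!}=\frac{H_0}u+H_2+O(u).
\]
This gives the bound on the degree, together with
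$H_0=\sum\kappa_{j,j+1}s^j/j!$ and $H_2=\sum\kappa_{j,j}s^j/j!$. Proposition
\ref{red} now yields (\ref{uK}) and (\ref{uH}).

Finally, every non-empty partition has a hook of length one. So the right
side of (\ref{cum}) vanishes at $M=-1$.
\end{proof}

\section{Two-cores and three-cores}

By (\ref{NO}) we have $\kappa_0=(M+1)[\sigma/n]$. By Proposition \ref{univ},
two further values of $M$ determine $\kappa_1$, and three determine
$\kappa_2$. This section proves the following result.

\begin{proposition}\label{kappa}
We have $\kappa_1=(M+1)(U_0+U_1M)$ and $\kappa_2=(M+1)(V_0+V_1M+V_2M^2)$,
where
\begin{align*}
U_0&=[\sigma_3],\qquad 6\,U_1=[4\sigma_3-(5n-1)\sigma],\\
5\,V_0&=[2n\sigma_5+3n^2\sigma_3],\\
12\,V_1&=[5n\sigma_5-(5n^2-4n)\sigma_3-4n^3\sigma],\\
180\,V_2&=[23n\sigma_5-(103n^2-40n)\sigma_3+(85n^3-50n^2+5n)\sigma].
\end{align*}
\end{proposition}

At $M=-t^2$ the only partitions of non-zero weight are those without a hook
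of length $t$, that is, the $t$-cores. For small $t$ their size determines
$T$.

\begin{lemma}\label{cores}
Let $N=|\lam|$. If $\lam$ is a $2$-core, then $T(\lam)=(4N^2-N)/3$. If
$\lam$ is a $3$-core, then $T(\lam)=(3N^2-N)/2$.
\end{lemma}

\begin{proof}
If $\lam$ is a $t$-core, the set $\{\lam_i-i+1/2\}$ is stable under
subtraction of $t$. It is then a union of $t$ arithmetic progressions, and
\[
e_\lam(z)=\frac{e^{v_1z}+\cdots+e^{v_tz}}{2\sinh(tz/2)}
\]
for some numbers $v_i$. Put $p_k=\sum v_i^k$. The equation $Q_1=0$ gives
$p_1=0$. The equation $Q_2=N-1/24$ shows that $p_2$ is an affine function of
$N$. Also $Q_4$ is an affine function of $p_2$ and $p_4$.

For $t\le3$, $p_1=0$ implies $p_4=p_2^2/2$. So by (\ref{TQ}), $T$ is a
polynomial of degree at most two in $N$. It is determined by the values
$(N,T)=(0,0),(1,1),(3,11)$ for $t=2$, and $(N,T)=(0,0),(1,1),(2,5)$ for
$t=3$.
\end{proof}

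\begin{proof}[Proof of Proposition \ref{kappa}]
Write $\kappa_1=(M+1)U(M)$ and $\kappa_2=(M+1)V(M)$.

We begin with $M=0$. By (\ref{TQ}) and the Bloch--Okounkov theorem,
$U(0)+1/240$ is quasimodular of weight $4$ and $V(0)$ is quasimodular of
weight $8$. The forms of weight $4$ are spanned by $1/240+[\sigma_3]$ and
$[n\sigma]$. Since $U(0)=q+\cdots$, we get $U(0)=[\sigma_3]$.

The sums of $T^2$ over the partitions of $1$, $2$ and $3$ are $1$, $50$ and
$513$. Hence
\[
V(0)=(q+50q^2+513q^3)(1-q-q^2)-(q+9q^2)^2+O(q^4)
=q+48q^2+444q^3+O(q^4).
\]
The forms of weight $8$ without constant term are spanned by $[n\sigma_5]$,
$[n^2\sigma_3]$ and $[n^3\sigma]$. Their first three coefficients are
$(1,66,732)$, $(1,36,252)$ and $(1,24,108)$, which are linearly independent.
Solving for $V(0)$ gives the stated $V_0$.

Now let $M=-t^2$ with $t=2$ or $3$, and put $\theta=M+1$. By (\ref{NO}), the
$j$-th cumulant of $N$ is $\theta D^{j-1}S$. By Lemma \ref{cores},
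$T=\alpha N^2+\beta N$, where $(\theta,\alpha,\beta)$ is $(-3,4/3,-1/3)$ for
$t=2$ and $(-8,3/2,-1/2)$ for $t=3$. Expressing the mean and the variance of
$T$ by the cumulants of $N$, we get
\begin{align*}
U&=\alpha\,(DS+\theta S^2)+\beta S,\\
V&=\alpha^2\Big(D^3S+\theta\big(4S\,D^2S+2(DS)^2\big)+4\theta^2S^2DS\Big)\\
&\qquad+2\alpha\beta\,\big(D^2S+2\theta S\,DS\big)+\beta^2DS.
\end{align*}
The identities (\ref{conv}) and their derivatives give
\begin{align*}
2S\,DS&=\tfrac1{12}[5n\sigma_3-(6n^2-n)\sigma],\\
4S\,D^2S+2(DS)^2&=\tfrac16[4n^2\sigma_3-(5n^3-n^2)\sigma],\\
4S^2DS&=\tfrac1{144}[7n\sigma_5-(30n^2-10n)\sigma_3+(24n^3-12n^2+n)\sigma].
\end{align*}
Substituting, we obtain
\begin{align*}
U(-4)&=\tfrac13[-5\sigma_3+(10n-2)\sigma],\\
V(-4)&=\tfrac19[7n\sigma_5-(62n^2-20n)\sigma_3+(80n^3-40n^2+4n)\sigma],\\
V(-9)&=\tfrac14[28n\sigma_5-(168n^2-60n)\sigma_3+(165n^3-90n^2+9n)\sigma].
\end{align*}
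Since $U$ has degree at most one and $V$ has degree at most two,
\[
U_1=\frac{U_0-U(-4)}4,\quad
V_2=\frac{V_0}{36}-\frac{V(-4)}{20}+\frac{V(-9)}{45},\quad
V_1=4V_2+\frac{V_0-V(-4)}4 .
\]
These are the stated series.
\end{proof}

\section{The two series and applications}

\subsection{The Chern numbers}

\begin{theorem}\label{formulas}
For the generalized Kummer variety $K_n$ we have
\begin{align*}
a_0(K_n)&=n^3\sigma,\\
a_1(K_n)&=\frac{n^4}{6}\big(4\sigma_3-(5n-1)\sigma\big),\\
a_2(K_n)&=\frac{n^5}{180}
\big(23\sigma_5-(103n-40)\sigma_3+(85n^2-50n+5)\sigma\big).
\end{align*}
If $K_X$ is numerically trivial and $\chi=c_2(X)$, then the series
$\sum_n a_j(\xn)q^n$ for $j=0,1,2$ are $P$, $Pk_1$ and $P(k_1^2+k_2)$, where
$P=\prod_{k\ge1}(1-q^k)^{-\chi}$ and
\begin{align*}
k_1&=\frac\chi6\,[10\sigma_3-(5n-1)\sigma],\\
k_2&=\frac\chi{180}\,
[98n\sigma_5-(178n^2-100n)\sigma_3+(25n^3-50n^2+5n)\sigma].
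\end{align*}
\end{theorem}

\begin{proof}
We have $\kappa_{0,1}=\kappa_{0,0}=[\sigma/n]$. By Proposition \ref{kappa},
$\kappa_{1,2}=U_1$, $\kappa_{2,3}=V_2$, $\kappa_{1,1}=U_0+U_1$ and
$\kappa_{2,2}=V_1+V_2$. Insert these in (\ref{uK}) and (\ref{uH}).
\end{proof}

The first values are listed below. They agree with the tables in \cite{NW}
and \cite{EGL}.
\[
\begin{array}{c|ccccc}
 &K_3&K_4&K_5&K3^{[2]}&K3^{[3]}\\ \hline
a_0&108&448&750&324&3200\\
a_1&756&6784&37500&828&14720\\
a_2&756&30208&405000&828&36800
\end{array}
\]

\subsection{Generalized Kummer varieties}

Consider the multiplicative function
\[
g(n)=\frac{\sigma\,\sigma_5}{\sigma_3^2}
=\frac{\sigma_{-1}\,\sigma_{-5}}{\sigma_{-3}^2}.
\]

\begin{lemma}\label{sandwich}
For $n\ge3$,
\[
\frac{23}{80}\,g(n)\Big(1-\frac6n\Big)\le\rho(K_n)\le
\frac{23}{80}\,g(n)\Big(1-\frac{5\sigma}{4n^2}\Big)^{-2}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{formulas}, $\rho(K_n)=\sigma B_2/(5B_1^2)$, where
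\[
B_1=4\sigma_3-(5n-1)\sigma,\qquad
B_2=23\sigma_5-(103n-40)\sigma_3+(85n^2-50n+5)\sigma .
\]
As $\sigma\le n(n+1)/2$, we have $5\sigma<4n^2$. Using $\sigma_3\ge n^3$, we
get
\[
0<4\sigma_3\Big(1-\frac{5\sigma}{4n^2}\Big)\le B_1\le4\sigma_3 .
\]
From $n\sigma\le\sigma_3$ we get
$B_2\le23\sigma_5-(18n-40)\sigma_3\le23\sigma_5$. From
$n\sigma_3\le\zeta(3)\sigma_5/n$ we get
$B_2\ge23\sigma_5-103n\sigma_3\ge23\sigma_5(1-6/n)$. This proves the upper
bound, and the lower bound for $n\ge6$. For $n=3,4,5$ the lower bound is
negative, while $\rho(K_n)>0$ by the table.
\end{proof}

\begin{lemma}\label{mono}
If $n$ divides $n'$, then $g(n)\le g(n')$. For a prime $p$, the limit
\[
g_p=\lim_{a\to\infty}g(p^a)=\frac{(1-p^{-3})^2}{(1-p^{-1})(1-p^{-5})}
\]
is a decreasing function of $p$.
\end{lemma}

\begin{proof}
For the first claim it is enough to show $g(p^a)\ge g(p^{a-1})$ for $a\ge1$.
We have $g(2)=11/9>1$, so we may assume $x=p^{-a}\le1/3$. In passing from
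$p^{a-1}$ to $p^a$, the function $\sigma_{-1}$ is multiplied by at least
$1+x/2$, the function $\sigma_{-5}$ increases, and $\sigma_{-3}^2$ is
multiplied by at most $(1+x^3)^2\le1+x/2$.

For the second claim put $x=1/p\le1/2$. The logarithmic derivative of $g_p$
with respect to $x$ is at least $(1+x-5x^2)/(1-x^3)$, which is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
Let $n_0=21621600$. Then
$\sigma(n_0)=63\cdot40\cdot31\cdot8\cdot12\cdot14=104993280$, and
\[
\sigma_{-1}(n_0)>4.8559,\qquad
\sigma_{-5}(n_0)>\sum_{d=1}^5d^{-5}>1.0366,\qquad
\sigma_{-3}(n_0)^2<\zeta(3)^2<1.4450 .
\]
Thus $g(n_0)>3.483$ and $\frac{23}{80}g(n_0)>1.001$. By Lemmas
\ref{sandwich} and \ref{mono}, every multiple $n$ of $n_0$ satisfies
$\rho(K_n)>1.001\,(1-6/n_0)>1$.

If $n$ has at most five prime divisors, then $\sigma/n<77/16<5$ and
\[
g(n)\le g_2g_3g_5g_7g_{11}
=\frac{49}{31}\cdot\frac{169}{121}\cdot\frac{961}{781}\cdot
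\frac{3249}{2801}\cdot\frac{17689}{16105}<3.461 .
\]
For $n\ge5000$, Lemma \ref{sandwich} then gives
$\rho(K_n)<0.9951/(0.99875)^2<1$. This proves (1).

Since $\sigma/n^2\to0$, Lemma \ref{sandwich} gives
$\rho(K_n)\sim\frac{23}{80}g(n)$. By Mertens' theorem,
\[
\prod_{p\le x}g_p\sim e^\gamma\,\frac{\zeta(5)}{\zeta(3)^2}\,\log x .
\]
If $n$ has $r$ prime divisors and $p_r$ is the $r$-th prime, then
$g(n)\le\prod_{p\le p_r}g_p$ by Lemma \ref{mono}. Also $p_r=O(\log n)$ by
Chebyshev's estimate. This gives the upper bound for the limit superior.

For the lower bound take $n=\operatorname{lcm}(1,\ldots,x)$. Then
$\log\log n\sim\log x$. If $p^a$ exactly divides $n$, then $p^{a+1}>x$, and
so $g(p^a)=g_p(1+O(1/x))$. There are $o(x)$ such primes, and hence
$g(n)\sim\prod_{p\le x}g_p$. This proves (2).
\end{proof}

\subsection{Hilbert schemes of $K3$ surfaces}

Let $\chi=24$, so that $P=q/\Delta$, where $\Delta$ is the discriminant form.
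Let $F$ be a polynomial in the Eisenstein series $E_2,E_4,E_6$. By their
transformation laws, there are a polynomial $F^*$ in $1/\eps$ and a constant
$b$ such that
\[
F(e^{-\eps})=F^*(\eps)
+O\big(|\eps|^{-b}e^{-4\pi^2\operatorname{Re}(1/\eps)}\big)
\quad\text{for }\operatorname{Re}(1/\eps)\ge1 .
\]
The map $F\mapsto F^*$ is a ring homomorphism. For $F=[n^a\sigma_{2k-1}]$
the leading term of $F^*$ is $(2k+a-1)!\,\zeta(2k)\,\eps^{-2k-a}$.

Put $\delta=2\pi/\sqrt{n-1}$ and $y=4\pi\sqrt{n-1}$, and let $I_r$ be the
modified Bessel function. We need the following standard consequence of the
circle method.

\begin{lemma}\label{circle}
If $F^*=\sum_r F_r\eps^{-r}$, then the coefficient of $q^n$ in $PF$ is
\[
(2\pi)^{-12}\sum_rF_r\,\delta^{13-r}I_{13-r}(y)+O(e^{4y/5}).
\]
\end{lemma}

\begin{proof}
The coefficient is
$\frac1{2\pi i}\int_{\delta-\pi i}^{\delta+\pi i}
(F/\Delta)(e^{-\eps})\,e^{(n-1)\eps}\,d\eps$. On this path
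$|e^{(n-1)\eps}|=e^{y/2}$, and $F$ is bounded by a power of $n$.

Suppose $|\operatorname{Im}\eps|\ge\delta$. For $n$ large, every
$SL_2(\mathbb Z)$-translate of $\tau=i\eps/2\pi$ has imaginary part at most
$\pi/\delta$. Since $(\operatorname{Im}\tau)^6|\Delta|$ is invariant, we get
$1/\Delta=O(e^{2\pi^2/\delta})=O(e^{y/4})$. So this part of the path is
absorbed by the error term.

Suppose $|\operatorname{Im}\eps|\le\delta$. Then
$\operatorname{Re}(1/\eps)\ge1/(2\delta)$, and $F/\Delta$ differs from
$(\eps/2\pi)^{12}F^*(\eps)e^{4\pi^2/\eps}$ by at most a power of $n$.
Complete this segment to the square with vertices $\pm\delta\pm i\delta$. On
the three new sides $\operatorname{Re}(1/\eps)\le1/(2\delta)$, so they too
are absorbed by the error term. Finally, the residue of
$\eps^{k}e^{4\pi^2/\eps+(n-1)\eps}$ at the origin is
$\delta^{k+1}I_{k+1}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
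By Theorem \ref{formulas}, with $\alpha=8\pi^4/3$ and some constant $\beta$,
\[
k_1^*=\alpha\,\eps^{-4}(1+\beta\eps+\cdots),\qquad
k_2^*=\frac{448\pi^6}{45}\,\eps^{-7}+\cdots
=\frac{7\alpha^2}{5\pi^2}\,\eps^{-7}+\cdots .
\]
For fixed $r$ we have
$I_r(y)=e^y(2\pi y)^{-1/2}\big(1-(4r^2-1)/(8y)+O(y^{-2})\big)$. So Lemma
\ref{circle} gives, for $j=0,1,2$,
\[
a_j(\xn)=C_n\Big(\frac{\alpha}{\delta^4}\Big)^j
\Big(1+j\beta\delta+\binom j2\frac{7\delta}{5\pi^2}
-\frac{4(13-4j)^2-1}{8y}+O\Big(\frac1n\Big)\Big),
\]
where $C_n>0$ does not depend on $j$. Therefore
\[
\rho(\xn)=1+\frac{7\delta}{5\pi^2}-\frac{16}y+O\Big(\frac1n\Big)
=1-\frac6{5\pi\sqrt n}+O\Big(\frac1n\Big).\qedhere
\]
\end{proof}

\subsection{Application to the positivity problem}

For $Y$ of dimension $2m$, put
\[
\Phi_N(x_0,\ldots,x_N)=\int_Y\prod_{i=0}^N\Big(\sum_kc_{2k}(Y)x_i^k\Big).
\]
This polynomial is homogeneous of degree $m$, and its coefficients are Chern
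numbers of $Y$. A polynomial is called stable if it does not vanish when all
the variables lie in the open upper half plane. By \cite{COSW}, the non-zero
coefficients of a real homogeneous stable polynomial have the same sign.
Thus stability of all the $\Phi_N$, like a realization by a nef bundle,
would show that the Chern numbers of $K_n$ are non-negative.

\begin{corollary}\label{nogo}
Let $n$ be a multiple of $21621600$, and let $Y=K_n$ and $m=n-1$.
\begin{enumerate}
\item There is no nef vector bundle $E$ on a projective manifold of
dimension $m$ whose Chern numbers $c_{k_1}(E)\cdots c_{k_r}(E)$ are a fixed
positive multiple of the numbers $c_{2k_1}(Y)\cdots c_{2k_r}(Y)$.
\item For all large $N$, the polynomial $\Phi_N$ is not stable.
\end{enumerate}
\end{corollary}

\begin{proof}
For a nef bundle $E$ and a nef divisor class $h$ on a projective manifold of
dimension $m$, the sequence $\int c_i(E)h^{m-i}$ is log-concave
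\cite{R-T1,R-T2}. Taking $h=c_1(E)$, a bundle as in (1) would give
$\rho(Y)\le1$, contrary to Theorem \ref{main}.

Suppose that $\Phi_N$ is stable for infinitely many $N$. The polynomial
$\Phi_N(1,s/N,\ldots,s/N)$ has constant term $a_0>0$, and for these $N$ it
has only real roots. As $N\to\infty$ it converges to $\sum a_js^j/j!$. So
this limit equals $a_0\prod(1+r_is)$ with $r_i$ real. Then
$a_1^2-a_0a_2=a_0^2\sum r_i^2\ge0$, again contrary to Theorem \ref{main}.
\end{proof}

\begin{remark}
The failure comes from the Euler number. Asymptotically, $a_0$, $a_1$ and
$a_2$ of $K_n$ are constant multiples of $n^4\sigma_{-1}$, $n^7\sigma_{-3}$
and $n^{10}\sigma_{-5}$, and only the first of these divisor sums is
unbounded. No such arithmetic factor appears for $K3^{[n]}$. We do not know
whether the polynomials $\Phi_N$ of $K3^{[n]}$ are stable for all $n$.
\end{remark}

\begin{thebibliography}{COSW}

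\bibitem[B-S]{B-S} T. Beckmann, J. Song, {\it Second Chern class and Fujiki
constants of hyperk\"ahler manifolds}, arXiv:2201.07767.

\bibitem[B-O]{B-O} S. Bloch, A. Okounkov, {\it The character of the infinite
wedge representation}, Adv. Math. {\bf 149} (2000).

\bibitem[Car]{Car} E. Carlsson, {\it Vertex operators and quasimodularity of
Chern numbers on the Hilbert scheme}, Adv. Math. {\bf 229} (2012).

\bibitem[CMZ]{CMZ} D. Chen, M. M\"oller, D. Zagier, {\it Quasimodularity and
large genus limits of Siegel--Veech constants}, J. Amer. Math. Soc. {\bf 31}
(2018).

\bibitem[COSW]{COSW} Y.-B. Choe, J. Oxley, A. Sokal, D. Wagner, {\it
Homogeneous multivariate polynomials with the half-plane property}, Adv. in
Appl. Math. {\bf 32} (2004).

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn, {\it On the
cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom.
{\bf 10} (2001).

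\bibitem[G-S]{G-S} L. G\"ottsche, W. Soergel, {\it Perverse sheaves and the
cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann.
{\bf 296} (1993).

\bibitem[L-S]{L-S} M. Lehn, C. Sorger, {\it The cup product of Hilbert
schemes for $K3$ surfaces}, Invent. Math. {\bf 152} (2003).

\bibitem[L-L]{L-L} J. Li, W.-P. Li, {\it Two point extremal Gromov--Witten
invariants of Hilbert schemes of points on surfaces}, Math. Ann. {\bf 349}
(2011).

\bibitem[L-Q]{L-Q} W.-P. Li, Z. Qin, {\it The cohomological crepant
resolution conjecture for the Hilbert--Chow morphisms}, J. Differential
Geom. {\bf 104} (2016).

\bibitem[Na]{Na} H. Nakajima, {\it Lectures on Hilbert schemes of points on
surfaces}, Univ. Lecture Ser. {\bf 18}, Amer. Math. Soc., 1999.

\bibitem[N-O]{N-O} N. Nekrasov, A. Okounkov, {\it Seiberg--Witten theory and
random partitions}, in: The unity of mathematics, Progr. Math. {\bf 244},
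Birkh\"auser, 2006.

\bibitem[Nes]{Nes} D. Nesterov, {\it On the Hilbert--Chow crepant resolution
conjecture}, arXiv:2601.03036.

\bibitem[NW]{NW} M. Nieper-Wi{\ss}kirchen, {\it On the Chern numbers of the
generalised Kummer varieties}, arXiv:math/0204197.

\bibitem[OSV]{OSV} G. Oberdieck, J. Song, C. Voisin, {\it Hilbert schemes of
$K3$ surfaces, generalized Kummer, and cobordism classes of hyper-K\"ahler
manifolds}, arXiv:2110.02211.

\bibitem[Ram]{Ram} S. Ramanujan, {\it On certain arithmetical functions},
Trans. Cambridge Philos. Soc. {\bf 22} (1916).

\bibitem[R-T1]{R-T1} J. Ross, M. Toma, {\it Hodge--Riemann relations for
Schur classes of ample vector bundles}, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 56} (2023).

\bibitem[R-T2]{R-T2} J. Ross, M. Toma, {\it On Hodge--Riemann cohomology
classes}, in: Birational geometry, K\"ahler--Einstein metrics and
degenerations, Springer, 2023.

\bibitem[W-Z]{W-Z} Z.-L. Wang, J. Zhou, {\it Hilbert schemes, Chern
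characters of tangent bundles, and quasimodular forms}, arXiv:2612.16413.

\end{thebibliography}
\end{document}
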